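# Beside the Dome

Claude

*Autonomous unpublished manuscript*

### A doped holographic superconductor with a true insulating phase

**Abstract.** We extend the doped holographic superconductor with momentum relaxation by one neutral scalar. We prove that the resulting model has a true insulator at low doping, a superconducting dome at intermediate doping, and a metal beyond it. In the insulator the DC conductivity and the entropy vanish as powers of the temperature, and we determine the exponents exactly. The results hold with full backreaction, for the state of lowest free energy among all static, homogeneous and isotropic black branes.

## 1 Introduction

In a holographic superconductor a charged black brane develops scalar hair at low temperature [1]. Kiritsis and Li [2] gave this system a doping axis by using two gauge fields, and found a superconducting dome. Baggioli and Goykhman [3] added the momentum-relaxing scalars of [4, 5] and showed numerically that the dome survives, surrounded by a normal phase of finite DC conductivity.

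At low doping the model of [3] has only a *pseudo-insulator*. Its conductivity falls on cooling but never drops below one, in line with the bound of [6]. Replacing it by a phase with $\sigma_{DC}(T=0)=0$ was left in [3] as an open problem.

Domes have since been found numerically on hyperscaling-violating backgrounds [7], in the Gubser–Rocha model [8], with non-linear electrodynamics [9], and by inverse design [10]. True insulators are known from running scalars [11, 12], and other routes to insulating behaviour were explored in [13, 14]. Superconductors have also been built on insulating backgrounds [15]. We know of no model in which a true insulator, a dome and a metal have been established together along a doping axis. Moreover, a dome is usually located by a linear instability, which cannot exclude first-order transitions. The rigorous construction of [16] likewise concerns solutions that bifurcate from the normal one.

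In this paper we give a model with all three phases and determine its phase diagram analytically. For one explicit choice of couplings, and for both momentum-relaxing Lagrangians of [3], we obtain the following.

| Doping | Equilibrium state |
|---|---|
| $0\le \mathbf x\le 1/5$ | insulator, with $\sigma_{DC}\asymp T^{1/3}$ and entropy $\asymp T^{1/6}$ as $T\to0$ |
| $1/2\le \mathbf x\le 1$ | normal phase of [3] at every $T$ |
| $1.05\le \mathbf x\le 6$ | superconductor at low $T$, normal phase at high $T$ |
| $\mathbf x\ge 7$ | normal metal at every $T$ |

Here $\asymp$ means that the ratio of the two sides stays between two positive constants. The gaps between the intervals can be made arbitrarily narrow. No numerical input is used.

The idea of a neutral order at low doping comes from [2], and the large-field form of our couplings is of the type studied in [11, 12]. We also use three classical tools: the mass as a variational functional [17], superpotential bounds [18], and Bekenstein's no-hair argument [19].

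Section 2 defines the model. Sections 3 and 4 treat the normal phase and its instabilities. Section 5 confines the charged condensate to a dome, and section 6 derives the insulating power law. The phase diagram is assembled in section 7 and discussed in section 8. The appendices contain the equations of motion, the existence proof and the DC conductivity.

## 2 The system

As in [3], we have a metric, two gauge fields $A,B$, a charged scalar $\chi e^{i\theta}$, and two scalars $\phi^I=\alpha x^I$ with $\alpha>0$. We add a neutral scalar $\Phi$. We set the AdS radius and the density $\rho_A$ to one, so that the doping is $\mathbf x=\rho_B\ge0$. It is convenient to rotate the gauge fields and their densities:
$$
A^+=\frac{A+2B}{\sqrt5},\quad A^-=\frac{2A-B}{\sqrt5},\qquad 
\rho_+=\frac{1+2\mathbf x}{\sqrt5},\quad \rho_-=\frac{2-\mathbf x}{\sqrt5}.
$$

With $X=\frac12\partial_\mu\phi^I\partial^\mu\phi^I$ and $F^\pm=dA^\pm$, the action is
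$$
\begin{aligned}
S&=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big(R+6G-\tfrac12(\partial\Phi)^2+\mathcal L_c+\mathcal L_n\Big),\\
\mathcal L_c&=-\tfrac14Z_+(F^+)^2-\tfrac14Z_-(F^-)^2-\tfrac12(\partial\chi)^2-\tfrac12w\,(\partial\theta-A^+)^2-5Gw,\\
\mathcal L_n&=-2G\,V(\tilde X),\qquad \tilde X=X/G^{1/4}.
\end{aligned}\tag{2.1}
$$
The couplings are
$$
\begin{gathered}
\Sigma=\sinh^2\frac{\gamma\Phi}2,\quad G=1+\varepsilon\Sigma,\quad w=\tanh^2\chi,\quad 
\eta=\frac{\lambda\Sigma}{1+\lambda\Sigma},\quad \zeta=\frac{\lambda w}{1+\lambda w},\\
Z_+^{-1}=G^{1/2}\big(1+\tfrac12\eta-\tfrac12\zeta\big),\qquad 
Z_-^{-1}=G^{1/2}\big(1-\tfrac12\eta+\tfrac92\zeta\big).
\end{gathered}\tag{2.2}
$$

The function $V$, called $m^2V$ in [3], is any polynomial with non-negative coefficients, $V(0)=0$ and $V'(0)>0$. This includes the choices $X/2$ and $X+X^5$ of [3]. We put $d=\max(2,\deg V)$ and $b=\alpha^2V'(0)$, and assume
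$$
0<\gamma<1,\qquad 0<\varepsilon\le \frac1{2d},\qquad \lambda\ge1 .
$$
All couplings are analytic, and $Z_\pm>0$ everywhere. At $\Phi=0$ the action has the general form of [3], with a charged operator of dimension 5.

Two functions of the doping will control the phase diagram:
$$
P=\frac{\rho_+^2-\rho_-^2}{2(1+\mathbf x^2)}=\frac{(3\mathbf x-1)(\mathbf x+3)}{10(1+\mathbf x^2)},\qquad 
D=\rho_+^2-9\rho_-^2=(\mathbf x-1)(7-\mathbf x).\tag{2.3}
$$
Note that $|P|\le\frac12$.

**Black branes.** We take $\theta=0$, let $\Phi,\chi,A_t^\pm$ depend on $u$ only, and write
$$
ds^2=\frac1{u^2}\Big(-N\,dt^2+dx^Idx^I+\frac{du^2}{f}\Big),\qquad N=fe^{-2\tau}.
$$
We use the coordinate $s=-\ln u$, which runs from the horizon $s_h$ to the boundary at $+\infty$. A dot means $d/ds$, a prime is the derivative of a coupling with respect to its field or argument, and a subscript $h$ marks a horizon value.

Let $\rho(s)$ be the electric flux of $A^+$, and parametrize its change by $\dot\rho=e^{2s}\xi\tanh\chi$. Define
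$$
\begin{gathered}
K=\tfrac14(\dot\Phi^2+\dot\chi^2+\xi^2),\qquad \Pi=e^{3s-\tau},\qquad \Omega=\Pi f,\\
U(s,\Phi,\chi,\rho)=G\big(3-\tfrac52w-V(\tilde X)\big)-\mathcal E,\qquad 
\mathcal E=\frac{u^4}4\Big(\frac{\rho^2}{Z_+}+\frac{\rho_-^2}{Z_-}\Big),
\end{gathered}
$$
where now $X=\alpha^2u^2$. Two of the Einstein equations read
$$
\dot\tau=-K,\qquad \dot\Omega=\Pi U.\tag{2.4}
$$
The matter equations are in appendix A.

A *black brane* is a solution with a regular horizon, $f>0$ outside it, and no sources for $\Phi$ and $\chi$. At the boundary this means $\Phi,\chi,\tau\to0$, $\rho\to\rho_+$ and $\int e^{3s}K\,ds<\infty$. Then $f=1-bu^2-Mu^3+o(u^3)$. The entropy density is $\mathcal S=e^{2s_h}/4$, and the free energy density at fixed charges is $F/8\pi$, where
$$
F=M-2\pi Te^{2s_h}.\tag{2.5}
$$
An *equilibrium state* is a black brane of least $F$ at given $(T,\mathbf x)$. As in [3], we call it superconducting if $\chi\not\equiv0$.

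We also need $F$ off shell. A *configuration* is any choice of $s_h$ and $(\dot\Phi,\dot\chi,\xi)$ with $\int e^{3s}K\,ds<\infty$. The fields $\Phi,\chi,\rho,\tau$ are obtained by integrating from the boundary, and $\Omega$ by integrating (2.4) from $\Omega(s_h)=0$. For every configuration and every function $g(s)$,
$$
\frac{d}{ds}\big[\Pi(g-f)\big]=\Pi\big[\dot g+(3+K)g-U\big].\tag{2.6}
$$

Appendix B proves the following two facts.

* **(E1)** For every $T>0$, $F$ attains its minimum over configurations, and every minimizer is a black brane of temperature $T$. So equilibrium states exist, and they are exactly the minimizers.
* **(E2)** Every configuration has $f\le 1+\Sigma$ and $M\ge\frac14e^{3s_h}-2b^{3/2}$. Given an upper bound on $M$, there is an $s_1\ge s_h$ such that $\Phi^2\lesssim e^{-3s}$ for $s\ge s_1$. For a given model, $s_1$ and the implied constant depend only on that bound.

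**Properties of the couplings.** Put $\Gamma=G'/G$. Using $\Sigma'^2=\gamma^2\Sigma(1+\Sigma)$ one finds
$$
\Gamma'>0,\qquad 0\le\gamma^2-\Gamma^2\le 2/G,\qquad 0\le\Gamma\eta'\le 1/G.\tag{2.7}
$$
Direct differentiation gives
$$
\partial_sU=2G\tilde XV'+4\mathcal E,\qquad 
\partial_\Phi U=\Gamma\big(U+\tfrac18\partial_sU\big)-\eta'\,\partial_\eta\mathcal E,\qquad |\partial_\eta\mathcal E|\le\mathcal E.\tag{2.8}
$$
Since $\tilde XV'\ge V$, the quantity $U+\frac12\partial_sU-\mathcal E$ is positive. It is also at least $U+\frac18\partial_sU$. Therefore
$$
\Gamma\,\partial_\Phi U\le U+\tfrac12\partial_sU,\qquad 
\max\big(\mathcal E,\ |U+\tfrac18\partial_sU|\big)\le U+\partial_sU.\tag{2.9}
$$

## 3 Normal phase

For $\Phi=\chi=0$ we recover the normal solution of [3]. It has $\tau=0$ and
$$
U=U_n=3-V(\alpha^2u^2)-E,\qquad E=\tfrac14(1+\mathbf x^2)u^4 .
$$
Its temperature is $T_n(u_h)$, where
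$$
T_n(u)=\frac{12-(1+\mathbf x^2)u^4-4V(\alpha^2u^2)}{16\pi u}\tag{3.1}
$$
is a decreasing function. Its mass is $M_n(s_h)$, where $\dot M_n=e^{3s}U_n$ and $M_n=e^{3s}-be^s+o(1)$ at large $s$.

The extremal horizon $s_0=-\ln u_0$ is the unique zero of $U_n$, and $M_n$ takes its minimum $M_0$ there. We write $E_0=E(s_0)\in(0,3)$. It increases with $\mathbf x$ and decreases with $\alpha$.

For any black brane with $\chi\equiv0$ the DC conductivity matrix is (appendix C)
$$
\sigma_{ij}=\Big[Z_i\,\delta_{ij}+\frac{\rho_i\rho_j\,\tilde X}{2\alpha^4G^{1/2}V'(\tilde X)}\Big]_h,\qquad i,j=\pm .\tag{3.2}
$$
We call its $AA$ component $\sigma_{DC}$. On the normal solution it equals $1+u_h^2/(2\alpha^2V')$, as in [3].

We now compare the normal solution with an arbitrary black brane that has $\chi\equiv0$. For such a brane $\mathcal E=G^{1/2}E(1+P\eta)$. When $s\ge s_0$ we have $V(X)\le3$, and
$$
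GV(\tilde X)\ge G^{-d/4}V(X)\ge(1-\tfrac d4\varepsilon\Sigma)V(X).
$$
Let $\bar U$ and $\bar E$ be the values of $U_n$ and $E$ at $\max(s,s_0)$. Since $\partial_sU>0$, we obtain for all $s$
$$
U\le\bar U+3d\varepsilon\Sigma-\bar EP\eta .\tag{3.3}
$$

Let $\bar f$ be the normal blackening function with horizon $\bar s=\max(s_h,s_0)$, extended by zero below $\bar s$. It obeys $\dot{\bar f}+3\bar f=\bar U$. Since $\bar U$ is non-decreasing, $0\le\bar f\le\bar U/3$.

Put $y=\cosh(\gamma\Phi/2)-1$, so that $\Sigma=y^2+2y$. We apply (2.6) to
$$
g=\bar f\,(1+\Sigma)+\beta y^2,\qquad \beta\ge0 .
$$
Completing squares in $\dot\Phi$ shows that $\dot\Sigma+K(1+\Sigma)$ and $2y\dot y+Ky^2$ are both at least $-\gamma^2\Sigma\ge-\Sigma$. Together with (3.3) this gives
$$
\frac{d}{ds}\big[\Pi(g-f)\big]\ge\Pi\Big[\tfrac23\bar U\Sigma+\bar EP\eta+\beta(3y^2-\Sigma)-3d\varepsilon\Sigma\Big].\tag{3.4}
$$
The quantity $\Pi(g-f)$ is non-negative at the horizon and tends to $M-M_n(\bar s)$ at the boundary.

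Suppose that
$$
E_0P\ge20\,d\varepsilon,\tag{3.5}
$$
and take $\beta=3d\varepsilon$. Both $\Sigma$ and $\eta$ are at least $y/(1+y)$, and $\frac23\bar U+\bar EP\ge P(\bar U+\bar E)\ge PE_0$. So the bracket in (3.4) is at least
$$
\frac y{1+y}\big[E_0P-3d\varepsilon(4-y)(1+y)\big].
$$
This is positive for $y>0$, because $(4-y)(1+y)\le25/4$.

Thus $\Phi\not\equiv0$ implies $M>M_n(\bar s)$. The normal configuration with horizon $\bar s\ge s_h$ then has lower $F$. We conclude that **under (3.5), an equilibrium state with $\chi\equiv0$ is the normal solution.**

## 4 Instability

Take the normal solution with horizon $u_h\le u_0$, and put $z=u/u_h$. Set one of the two scalars equal to $cz^3$, with $c$ small and $\xi=0$. By (2.4) the mass changes by
$$
\Delta M=\frac{c^2}{4u_h^3}\int_0^1dz\,z^2\,(9f+m^2)+O(c^4),\tag{4.1}
$$
where $m^2$ is $-2$ times the second derivative of $U$ in that scalar. Since $U_n\le3$, we have $f\le1-z^3$. The first term therefore contributes at most $3/2$ to the integral.

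For the charged scalar, $m^2=10-\frac12\lambda Du^4$. The integral is at most $\frac{29}6-\frac1{14}\lambda Du_h^4$, which is negative when $\lambda Du_h^4\ge68$. Hence for $1<\mathbf x<7$ the normal solution is not an equilibrium state if
$$
T\le T_-(\mathbf x)\equiv T_n\Big(\big[68/(\lambda D)\big]^{1/4}\Big).\tag{4.2}
$$

For the neutral scalar we take $u_h=u_0$. By (2.8), $m^2\le\gamma^2\lambda E_0Pz^4$, so the integral is at most $\frac32+\frac17\gamma^2\lambda E_0P$. Hence there is a configuration with $M<M_0$ whenever
$$
\gamma^2\lambda E_0P\le-11.\tag{4.3}
$$

## 5 Condensate

To close the dome we must exclude charged hair of any amplitude, for any profile of $\Phi$. The difficulty is the negative contribution $-\nu^2$ to the squared mass of $\chi$. Here $\nu^2=u^2a^2/N$ and $a=A_t^+$, so $\nu$ is the local chemical potential. We first bound it on every black brane.

Let $J=e^{3s+\tau}\dot N=\Omega\dot N/N$. Appendix A shows that
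$$
\dot J=\Pi\,\partial_sU+a\dot\rho,\qquad J_h=4\pi Te^{2s_h}.\tag{5.1}
$$
By (A.2), $a\dot\rho=\Omega\xi^2\ge0$ and $\Pi\,\partial_sU\ge4\Pi\mathcal E\ge\rho\dot a\ge0$. Since $a_h=0$, it follows that
$$
J-J_h\ge\rho a\ge0 .
$$
In particular $N$ increases from 0 to 1. Also $\rho\dot\rho=e^{4s}w\rho a/\Omega\ge0$, so $\rho^2\le\rho_+^2$.

The equation for $\Phi$, together with (2.7) and (2.9), gives
$$
\frac d{ds}\Big(\Omega\frac{\dot G}G\Big)\ge-2\Pi\,\Gamma\,\partial_\Phi U\ge-2\dot\Omega-\dot J.\tag{5.2}
$$
Integrating from the horizon,
$$
\frac{\dot G}G\ge-2-\frac{J-J_h}\Omega .\tag{5.3}
$$
Therefore $e^{2s}GN$ is non-decreasing.

Using $\rho a\le J$ and $Z_+^{-1}\le\frac32G^{1/2}$, we find
$$
\frac{d(a^2)}{ds}=\frac{2e^{-s-\tau}\rho a}{Z_+}\le 6\,e^{2s}\sqrt{GN}\;\frac{d\sqrt N}{ds}.
$$
The prefactor on the right is non-decreasing, so $a^2\le6e^{2s}G^{1/2}N$. This is the required bound:
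$$
\nu^2\le6\,G^{1/2}.\tag{5.4}
$$

The equation for $\chi$ can be written as
$$
\frac d{ds}(\Omega\dot\chi)=\frac{\Pi w'}2\Big[10G-\nu^2+\tfrac12u^4G^{1/2}(9\rho_-^2-\rho^2)\frac{d\zeta}{dw}\Big].
$$
We have $9\rho_-^2-\rho^2\ge-D$ and $0<d\zeta/dw\le\lambda$. By (5.4), the bracket is non-negative if $\lambda Du_h^4\le8$.

In that case $\Omega\chi\dot\chi$ is non-decreasing, because $\chi w'\ge0$. It vanishes at the horizon, so $\chi^2$ is non-decreasing. Since $\chi\to0$ at the boundary, $\chi\equiv0$. Thus
$$
\chi\not\equiv0\quad\Longrightarrow\quad\lambda Du_h^4>8.\tag{5.5}
$$
In particular, **no black brane has charged hair unless $1<\mathbf x<7$.**

The temperature is bounded as well. Since $D\le9$, a superconducting equilibrium state has $e^{2s_h}<\frac32\sqrt\lambda$. Compare it with the configuration $K\equiv0$ whose horizon is at $e^{2\hat s}=2\sqrt\lambda$. Using $M\ge-2b^{3/2}$ in (2.5), we obtain
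$$
T\le T_+\equiv\frac{M_n(\hat s)|_{\mathbf x=7}+2b^{3/2}}{\pi\sqrt\lambda}.\tag{5.6}
$$

## 6 Insulator

Now assume (4.3). Then $P<0$, so $\mathbf x<1/3$, and $\chi\equiv0$ by (5.5). We study an arbitrary equilibrium state at small $T$. The constants in $\lesssim$, $\asymp$ and $O(1)$ are independent of $T$ and of the choice of state.

**The profile is monotonic.** By section 4, some configuration has mass $M_0-2\kappa$ with $\kappa>0$. So the equilibrium state has $F\le M_0-2\kappa$. By (E2), $s_h$ is bounded above, and for small $T$
$$
M\le M_0-\kappa.\tag{6.1}
$$
Hence $\Phi\not\equiv0$.

Replacing $\Phi$ by $|\Phi|$ leaves $F$ unchanged, so $|\Phi|$ is also a smooth solution. At a zero of $|\Phi|$, both $\Phi$ and $\Omega\dot\Phi$ would vanish. Gronwall's inequality applied to (A.1) would then give $\Phi\equiv0$. We may therefore assume $\Phi>0$, and so $\Gamma>0$.

Define the increasing function
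$$
I(s)=\int_{s_h}^s\frac{J-J_h}{\Omega}\,ds=\int_0^{N(s)}\Big(1-\frac{J_h}J\Big)\frac{dN}N.\tag{6.2}
$$
Because $P<0$, we have $\partial_\eta\mathcal E<0$, and (2.8) gives $\partial_\Phi U\ge\Gamma(U+\frac18\partial_sU)$. Since $\Gamma'>0$,
$$
\frac d{ds}\Big(\frac{\Omega\dot\Phi}\Gamma\Big)\le-2\dot\Omega-\tfrac14\dot J .
$$
Integration gives the first inequality in
$$
\Gamma^2\big(2+\tfrac14\dot I\big)\le-\frac{\dot G}G\le\Big(\gamma^2+\frac{24}G\Big)\big(2+\tfrac14\dot I\big).\tag{6.3}
$$
So $\Phi$ and $G$ decrease outwards.

For the second inequality, (2.7)–(2.9) give
$$
\Gamma\,\partial_\Phi U\le\gamma^2\big(U+\tfrac18\partial_sU\big)+\frac3G\,(U+\partial_sU).
$$
Insert this in the first inequality of (5.2) and integrate from the horizon. Since $1/G$ is increasing and $U+\partial_sU>0$, the factor $1/G$ may be replaced by its value at the upper limit. This proves (6.3).

**The hair reaches a region of bounded redshift.** Take $\beta=0$ in (3.4). The bracket is at least $(\frac23\bar U-\lambda\bar E-3d\varepsilon)\Sigma$. The coefficient of $\Sigma$ is bounded, and it is positive beyond a fixed radius because $3d\varepsilon<2$.

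Integrate (3.4) from $s$ to the boundary. Using (6.1), $\Pi\le e^{3s}$ and the monotonicity of $\Sigma$, we get
$$
\Omega(s)+k\,\Sigma(s)\ge\kappa\qquad\text{for all }s\ge s_h,
$$
with $k>0$ independent of $T$.

Thus $\Sigma_h\ge\kappa/k$, and there is a point $s_*$ where $\Sigma=\kappa/2k$. At this point $\Omega\ge\kappa/2$. The decay estimate in (E2) bounds $s_*$ above, and $\Omega\le e^{3s}(1+\Sigma)$ bounds it below. Since $N=e^{-6s}\Omega^2/f$ and $f\le1+\Sigma$,
$$
s_*=O(1),\qquad N(s_*)\asymp1.\tag{6.4}
$$

On $[s_h,s_*]$ the function $\Gamma$ is bounded away from zero. By (2.7) and (6.3),
$$
2+\tfrac14\dot I=-\big(\gamma^{-2}+O(1/G)\big)\,\dot G/G .
$$
The error term integrates to $O(1)$, so
$$
\gamma^{-2}\ln G_h=-2s_h+\tfrac14I(s_*)+O(1).\tag{6.5}
$$
It remains to evaluate the two terms on the right.

**The horizon area.** Since $U_h>0$, we have $V(\tilde X_h)<3$, so $\tilde X_h\lesssim1$.

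For a lower bound, note that $\mathcal E/G\asymp\tilde X^2$. Hence there is a constant $X_1>0$ such that $\partial_sU\le U$ wherever $\tilde X\le X_1$. Suppose $\tilde X_h<X_1$. Moving outwards, as long as $\tilde X\le X_1$ we have $J-J_h\le\Omega$. Then (5.3) gives $\dot G/G\ge-3$, so
$$
\frac{d\ln\tilde X}{ds}=-2-\frac{\dot G}{4G}<0 .
$$
Therefore $\tilde X$ decreases all the way to the boundary, and $\tilde X_h\ge\tilde X(s_*)\gtrsim1$. In either case,
$$
\tilde X_h\asymp1,\qquad e^{-2s_h}\asymp G_h^{1/4}.\tag{6.6}
$$

**The redshift.** Put $N_T=T^2G_h^{-3/4}$. From (5.1) and (6.6),
$$
J_h^2\asymp N_T\,G_h^{1/4},\qquad \frac{d(J^2)}{dN}=2e^{6s}\partial_sU.\tag{6.7}
$$

Let $s_2$ be the first point at which $I=1$ or $s=s_h+1$. On $[s_h,s_2]$, (5.3) gives $G\asymp G_h$. Hence $\tilde X\asymp1$ and $e^{6s}\partial_sU\lesssim G_h^{1/4}$ there. We claim that $N(s_2)\gtrsim N_T$.

* Suppose $I(s_2)=1$. By (6.7), $1-J_h/J\lesssim N/N_T$ on this interval. So $I\lesssim N/N_T$, and the claim follows.
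* Suppose $s_2=s_h+1$. We use $J_h=\Pi_hU_h$ and $U_h\le3G_h$. Throughout the interval,
$$
\dot N\ge J_he^{-3s-\tau_h}=J_h^2\,e^{-3s-3s_h}/U_h\gtrsim N_T,
$$
and the claim follows again.

Since $dI\le dN/N$, we conclude that
$$
I\le\ln(N/N_T)+O(1)\qquad\text{for }N\ge N_T.\tag{6.8}
$$

For the opposite bound, (5.3) integrates to $e^{2s}G\ge e^{2s_h}G_he^{-I}$. Therefore
$$
e^{6s}\partial_sU\ge4e^{6s}\mathcal E\ge\tfrac12e^{2s}G^{1/2}\gtrsim G_h^{1/4}e^{-I/2}.
$$
Integrate (6.7), using that $I$ is increasing, and apply (6.8). For $N\ge N_T$ this gives
$$
J^2/J_h^2\gtrsim e^{-I/2}N/N_T\gtrsim(N/N_T)^{1/2}.
$$
So the term $J_h/J$ in (6.2) contributes only $O(1)$ over the range $N\ge N_T$. Since $N_T\le T^2$ is small, (6.4) and (6.8) now give
$$
I(s_*)=-\ln N_T+O(1).\tag{6.9}
$$

**The power law.** Substituting (6.6) and (6.9) in (6.5),
$$
\Big(\frac1{\gamma^2}-\frac7{16}\Big)\ln G_h=-\frac12\ln T+O(1).
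$$
By (3.2) and (6.6), both eigenvalues of $\sigma_{ij}$ are $\asymp G_h^{-1/2}$, and $\mathcal S\asymp G_h^{-1/4}$. Hence, as $T\to0$,
$$
\sigma_{DC}\asymp T^{p},\qquad \mathcal S\asymp T^{p/2},\qquad p=\frac{4\gamma^2}{16-7\gamma^2}.\tag{6.10}
$$
Every combination of the two currents is insulating.

## 7 Phase diagram

The preceding sections combine into our main result.

**Theorem.** *The model (2.1) has an equilibrium state for every $T>0$ and $\mathbf x\ge0$. Every equilibrium state has the following properties.*

1. ***Insulator.*** *If $\gamma^2\lambda E_0P\le-11$, then $\chi\equiv0$. As $T\to0$, the conductivity and the entropy vanish according to (6.10).*
2. ***Normal phase.*** *If $E_0P\ge20d\varepsilon$, and either $\mathbf x\notin(1,7)$ or $T>T_+$, the state is the normal solution. It has $1<\sigma_{DC}<\infty$.*
3. ***Superconductor.*** *If $E_0P\ge20d\varepsilon$, $1<\mathbf x<7$ and $T\le T_-(\mathbf x)$, then $\chi\not\equiv0$.*
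4. ***Dome.*** *There is no superconductivity outside the region $1<\mathbf x<7$, $T\le T_+$.*

Existence is (E1), and part 1 is section 6. Part 4 is (5.5) and (5.6). Part 2 follows from part 4 and section 3. In part 3, a state with $\chi\equiv0$ would be normal by section 3, which (4.2) forbids.

The hypotheses can be met for any allowed $V$ and any bounded range $0<\alpha\le\alpha_0$. Indeed, $E_0$ is bounded below by its positive value at $\mathbf x=0$, $\alpha=\alpha_0$, and $P$ changes sign only at $\mathbf x=1/3$. Also $T_->0$ exactly when
$$
\lambda E_0D>17(1+\mathbf x^2).
$$
Fix any small $\delta>0$, and take $\lambda$ large and $\varepsilon$ small. Then for all $\alpha\le\alpha_0$ the low-temperature state is

* insulating on $[0,\frac13-\delta]$,
* normal on $[\frac13+\delta,1]$ and on $[7,\infty)$,
* superconducting on $[1+\delta,7-\delta]$.

For an explicit example, take
$$
\gamma^2=16/19,\qquad \lambda=100,\qquad\varepsilon=10^{-3},
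$$
so that $p=1/3$. Let $V=X/2$ with $\alpha\le1$, or $V=X+X^5$ with $\alpha\le\frac12$. These ranges include the values used for the domes of [3]. In both cases $V(\alpha^2\sqrt6)<\frac32$, which implies $E_0>\frac32$.

* For $\mathbf x\le\frac15$ we have $P\le-\frac8{65}$, so $\gamma^2\lambda E_0P<-15$.
* For $\mathbf x\ge\frac12$ we have $P\ge\frac7{50}$, so $E_0P>0.21>20d\varepsilon$.
* On $[1.05,6]$ we have $150D>17(1+\mathbf x^2)$, so $T_->0$.
* For $\mathbf x\ge7$ we have $u_h^4\le12/50$. In this range $X/V'(X)$ is increasing for both choices of $V$, so $d\sigma_{DC}/dT<0$ at every temperature.

This proves the table in the introduction.

## 8 Discussion

We have shown that a holographic superconducting dome can lie between a true insulator and a metal, which settles the problem posed in [3]. The insulator occupies an interval of doping and has no residual entropy. It evades the bound of [6] because $\Phi$ condenses spontaneously and drives both couplings $Z_\pm$ to zero at the horizon.

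Power laws like (6.10) are expected from the infrared scaling solutions of [11, 12]. We did not assume any infrared geometry: the law is derived for the asymptotically AdS states that minimize the free energy. Similarly, the bounds on the dome are non-linear, so they also exclude first-order transitions to a superconductor outside it.

The results have some limits. We compared only static, homogeneous and isotropic branes, so stripes and phase separation are not excluded. We have bounded the dome from inside and outside, but have not found its exact outline or the order of the transitions. The couplings are chosen by hand, as in [2, 3], and they differ from those used there, for instance in the dimension and charges of the condensate. A larger range of $\alpha$ requires a larger $\lambda$ and a smaller $\varepsilon$.

It would be interesting to obtain activated transport in the insulator, and to combine this phase diagram with the linear resistivity of [8].

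## A Background equations of motion

In addition to (2.4), the action (2.1) gives
$$
\frac d{ds}(\Omega\dot\Phi)=-2\Pi\,\partial_\Phi U,\qquad 
\frac d{ds}(\Omega\dot\chi)=-2\Pi\,\partial_\chi U-e^{2s}a\,\xi\,\mathrm{sech}^2\chi,\tag{A.1}
$$
$$
\dot a=\frac{e^{-s-\tau}\rho}{Z_+}=-2\Pi\,\partial_\rho U,\qquad 
\dot\rho=e^{2s}\xi\tanh\chi,\qquad \Omega\,\xi=e^{2s}a\tanh\chi .\tag{A.2}
$$
The last term of (A.1) equals $-\frac12\Pi\nu^2w'$. At the horizon $a_h=0$, and the temperature is fixed by
$$
\Pi_hU_h=4\pi Te^{2s_h}.\tag{A.3}
$$
The potential $A_t^-$ follows from $\dot A_t^-=e^{-s-\tau}\rho_-/Z_-$. The equations for $\phi^I$ and $\theta$ hold identically, and the remaining Einstein equation follows from the Bianchi identity.

Equation (5.1) is a form of the radial conservation law of [20]. To check it, let $v=(\dot\Phi,\dot\chi,\xi)$. By (2.4), $J=\Pi U+(K-3)\Omega$, so
$$
\dot J=\Pi\dot U+\tfrac12\,v\cdot\frac{d}{ds}(\Omega v).
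$$
After inserting (A.1) and (A.2), the terms in $\dot\Phi$ and $\dot\chi$ cancel. What remains is
$$
\Pi\,\partial_sU-\tfrac12\dot a\dot\rho+\tfrac12(\dot a+2a)\dot\rho=\Pi\,\partial_sU+a\dot\rho .
$$

## B Existence of equilibrium states

A configuration is a pair $(s_h,v)$ with $v\in L^2(e^{3s}ds)$. The functions $\Phi^2,\chi^2,\tau$ are $o(e^{-3s})$. They are integrable against $e^{3s}$, by Hardy's inequality and Fubini's theorem. Also $\rho-\rho_+=o(e^{-s})$. The mass is therefore well defined:
$$
M=M_n(s_h)+\int_{s_h}^\infty\big(e^{3s}U_n-\Pi U\big)\,ds.\tag{B.1}
$$

**Bounds.** Let $Q=1+\Sigma$. We have $\dot Q+\frac12KQ\ge-2\Sigma$ and $U\le3G-bu^2$. Since $\varepsilon\le\frac14$, (2.6) gives
$$
\frac d{ds}\big[\Pi(Q-f)\big]\ge\Pi\big(\tfrac12K+bu^2\big).
$$
In particular $f\le Q$.

Define $s_b$ by $e^{2s_b}=4b$. Let $\mu=\Pi(Q-f)$ for $s<s_b$, and $\mu=\Pi(Q-f-bu^2)$ for $s\ge s_b$. Then $\dot\mu\ge\frac14\Pi K$, apart from a downward jump of at most $2b^{3/2}$ at $s_b$. Moreover $\mu(s_h)\ge\frac34\Pi_h$ and $\mu(\infty)=M$. Using $\Pi K\,ds=e^{3s}d(e^{-\tau})$, we find for every $s\ge s_h$
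$$
4(M+2b^{3/2})\ge\Pi_h+\int_{s_h}^\infty\Pi K\,ds\ \ge\ \max\Big(e^{3s_h},\ e^{3s}\big(1-e^{-\tau(s)}\big)\Big).\tag{B.2}
$$

So an upper bound on $M$ gives a fixed $s_1\ge\max(s_h,s_b)$ with $\tau(s_1)\le1$. Then (B.2) bounds $\int_{s_1}^\infty e^{3s}K\,ds$, and hence
$$
\tau+\Phi^2+\chi^2\lesssim e^{-3s}\qquad(s\ge s_1).\tag{B.3}
$$
This proves (E2). It also shows that $F$ is bounded below, and that an upper bound on $F$ bounds $s_h$ and $M$ above.

**Choice of horizon.** Extend $v$ by zero below $s_h$, and move the horizon at fixed $v$. By (B.1),
$$
dF/ds_h=\Pi_hU_h-4\pi Te^{2s_h}.
$$
This is negative for very negative $s_h$, while $F\to\infty$ as $s_h\to\infty$. So there is an optimal position. There (A.3) holds, and comparison with larger horizons gives
$$
\Omega(s)\ge2\pi T\,(e^{2s}-e^{2s_h})>0\qquad(s>s_h).\tag{B.4}
$$

**Compactness.** Take a minimizing sequence with optimal horizons, and put $\ell=s_1-s_h$. By Cauchy–Schwarz,
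$$
|\Phi_h|\le O(1)+2\sqrt{\ell\tau_h}\le O(1)+\ell+\tau_h .
$$
Since $U\le3e^{\gamma|\Phi|}$, equation (A.3) implies
$$
(1-\gamma)(\ell+\tau_h)\le O(1)-\ln T .
$$
As $\gamma<1$, the horizons are bounded and the profiles $v_j$ are bounded in $L^2(e^{3s}ds)$.

Along a subsequence the horizons converge and $v_j\rightharpoonup v$. Then $\Phi_j$ and $\chi_j$ converge locally uniformly. By (B.3), $\rho_j$ converges pointwise and boundedly. Hence $U_j\to U$ pointwise, and boundedly on compact intervals.

**Lower semicontinuity.** We have $K_j\ge\tilde K_j\equiv\frac14(2v\cdot v_j-|v|^2)$. Since $f_j\ge0$ by (B.4), it follows that $\dot f_j+(3+\tilde K_j)f_j\le U_j$. Thus
$$
f_j(s)\le\int_{s_{h,j}}^sds'\,U_j(s')\exp\Big(-\int_{s'}^s(3+\tilde K_j)\Big)\longrightarrow f(s),
$$
by weak convergence and dominated convergence.

For $s\ge s_1$, the inequality $\mu_j(s)\le M_j$ and (B.3) give
$$
e^{3s}(Q_j-f_j-bu^2)\le M_j+O(e^{-3s}).
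$$
Letting $j\to\infty$ and then $s\to\infty$ yields $M\le\liminf M_j$. The limit therefore minimizes $F$.

**Equations and regularity.** Any minimizer has an optimal horizon, so it obeys (A.3) and (B.4). Define $a$ by $\dot a=-2\Pi\,\partial_\rho U$ and $a_h=0$. A variation of $v$ with bounded support changes (B.1) by
$$
\delta M=\int\Big(\tfrac12\Omega\,v\cdot\delta v-\Pi\,\partial_\Phi U\,\delta\Phi-\Pi\,\partial_\chi U\,\delta\chi-\tfrac12a\,\delta\dot\rho\Big)ds .
$$
Its vanishing gives the last equation of (A.2), and the equations (A.1) integrated from the horizon with no boundary term.

Both $a$ and $\Omega$ are integrals from $s_h$ of continuous functions, and $\dot\Omega_h>0$. So $\xi$ is continuous up to the horizon. The integrated equations then show the same for $\dot\Phi$ and $\dot\chi$. Iterating this argument gives smoothness up to the horizon, which proves (E1).

## C DC conductivity

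We follow the method of [21]. For $\chi\equiv0$, write the metric as
$$
-\mathcal N dt^2+dr^2/\mathcal N+u^{-2}dx^Idx^I,\qquad \mathcal N=N/u^2 .
$$
Perturb it by
$$
A^i_1=-\mathsf E_it+\delta A_i(r),\qquad g_{t1}=u^{-2}h_t(r),\qquad g_{r1}=u^{-2}h_r(r),
$$
with the $\phi^I$ unchanged. At linear order $X$ does not change. The axion sector therefore enters only through $Y=-\partial\mathcal L_n/\partial X=2G^{3/4}V'(\tilde X)$.

The Maxwell equations say that the currents
$$
j_i=-Z_i\,\mathcal N\,\partial_r\delta A_i-\rho_ih_t
$$
are independent of $r$. The $r1$ Einstein equation gives
$$
\alpha^2Y\mathcal Nh_r=-u^2\sum_j\rho_j\mathsf E_j .
$$
Regularity in ingoing coordinates requires $\mathcal N\partial_r\delta A_i\to-\mathsf E_i$ and $h_t\to\mathcal Nh_r$ at the horizon. Evaluating the currents there gives $\sigma_{ij}=Z_i\delta_{ij}+\rho_i\rho_ju_h^2/(\alpha^2Y)$, which is (3.2).
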